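\documentclass[aps,prl,floatfix,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\begin{document}
\newcommand{\eps}{\varepsilon}

\title{Disordered networks with any Poisson's ratio and no re-entrant polygons or polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have shown that a disordered network of identical springs in $2$D can be auxetic even though all of its polygons are convex. Here we prove that convexity places no restriction on linear elasticity in either $2$D or $3$D. Starting from any well-shaped mesh, we realize every positive semidefinite elasticity tensor below a fixed size with identical springs along the edges of a tiling by convex cells. In particular, every Poisson's ratio $-1\le\nu\le1$ in $2$D and $-1\le\nu\le1/2$ in $3$D is attained, with exact isotropy in each finite sample. The cells do not degenerate and the shear modulus stays constant as $\nu\to-1$. Floppy modes can be removed without changing the moduli. The main ingredient is a convex junction that transmits no force.
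\end{abstract}

\maketitle

A stretched solid usually becomes thinner. The lateral contraction per unit of extension is its Poisson's ratio. For an isotropic solid in $d$ dimensions, with bulk modulus $K$ and shear modulus $G$, this ratio is
\begin{equation}
\label{eqn:poisson}
\nu=\frac{dK-2G}{d(d-1)K+2G}.
\end{equation}
Stability allows any value from $\nu=-1$, where $K=0$, to $\nu=1/(d-1)$, where $G=0$. Solids with $\nu<0$ are called auxetic. More generally, a strain $\eps$ costs an energy density $\frac12\eps:C:\eps$, where the elasticity tensor $C$ is a positive semidefinite operator on the $m=d(d+1)/2$ dimensional space of symmetric matrices. In the isotropic case its eigenvalues are $dK$ for dilation and $2G$ for each of the $m-1$ shears.

Auxetic behavior has been associated with re-entrant cells since the foams of Lakes~\cite{lakes}. When the geometry is unrestricted, a great deal is possible. Composites of very stiff and very soft phases realize every positive definite $C$~\cite{miltoncherkaev}, and networks with freely chosen spring constants realize every admissible static response~\cite{camar,guevara}. Recent composites combine $K=0$ with a large shear modulus~\cite{chen,bogdan}. Disordered networks can be made auxetic by pruning~\cite{goodrich,hexner}. Reid {\it et al.}~\cite{reid} reached $\nu=-0.98$ in nearly isotropic $2$D networks by also optimizing the node positions and stiffnesses, and found concave polygons to be closely tied to the effect. Hinged rotating units~\cite{grima} give $\nu=-1$ in disordered planar structures, often with parallelogram holes~\cite{acuna}. A related design has been applied to tetrahedral meshes, where the open space forms one connected pore~\cite{braminder}.

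The closest work to ours is that of Hagh and Thorpe~\cite{hagh}, who required identical springs and convex polygons. They pruned Delaunay triangulations under this constraint and found $-1<\nu<1/3$ numerically. They gave no proof, and left $3$D open. Their procedure also controls only one of the two shear moduli. It ends at a network with a single state of self-stress, which, as explained below, cannot be isotropic with $G>0$.

In this paper, we determine which elastic responses such networks can have in both $2$D and $3$D. By a {\it convex network} we mean the vertices and edges of a face-to-face tiling by convex polygons or polyhedra, with periodic boundary conditions on a supercell of any size. Every edge is an unstressed central-force spring with the same constant $k$. Each node is then a true corner of every cell that touches it, and the springs at a node never lie in a half-space. The latter is the condition imposed in Ref.~\cite{hagh}.

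To exclude nearly degenerate cells, fix a length $\ell$. A tiling has {\it quality} $\theta$ if each cell has diameter at most $\ell$, and each vertex of a cell is at least $\theta\ell$ from the line or plane of every facet of that cell not containing it. Edges are then at least $\theta\ell$ long, and all face and dihedral angles have sine at least $\theta$. The Delaunay triangulation of a maximal Poisson disk sample in $2$D has quality $1/4$, with $\ell$ twice the exclusion distance. Disordered $3$D meshes of uniform quality can be obtained by sliver exudation~\cite{cheng}. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $d=2$ or $3$ and $\theta>0$. There are positive constants $c,\theta',M$, depending only on $d$ and $\theta$, with the following property. Let $\mathcal T$ be any periodic triangulation of quality $\theta$, and let $C$ be any elasticity tensor with eigenvalues in $[0,ck\ell^{2-d}]$. Then there is a convex network with the same supercell whose elasticity tensor is exactly $C$. It contains the nodes of $\mathcal T$, has at most $M$ nodes per simplex of $\mathcal T$, and has quality $\theta'$. By adding identical springs along non-crossing diagonals of its polygons, one can remove all periodic floppy modes except translations without changing $C$.}
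\medskip

For example, the choice
\begin{equation}
\label{eqn:auxetic}
G=\tfrac12ck\ell^{2-d},\qquad K=\frac{2G}{d}\,\frac{1+\nu}{1-(d-1)\nu}
\end{equation}
gives every $-1\le\nu\le0$ with the same shear modulus. Fixing $K$ and lowering $G$ gives every $0\le\nu\le1/(d-1)$. There is no ensemble average and no finite size correction. The restrictions on $C$ are necessary apart from the value of $c$. Indeed, the energy is non-negative, and an affine trial displacement bounds $C$ by a multiple of $k\ell^{2-d}$ when the number of springs per simplex is bounded.

We will use one standard fact repeatedly. A spring $pq$ has the linearized extension $e_{pq}=(u_p-u_q)\cdot(p-q)/|p-q|$, and the energy is $k|e|^2/2$. Suppose that some nodes are free to relax, and let $S$ be the space of tensions that are in equilibrium at those nodes. By virtual work, $S$ is the orthogonal complement of the extensions produced by moving them. The relaxed energy is therefore
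\begin{equation}
\label{eqn:project}
E=\frac k2\,|\Pi_Se|^2,
\end{equation}
where $\Pi_S$ is the orthogonal projection onto $S$ and $e$ is the extension before relaxation. To define $C$, take $u_p=\eps p$, relax all nodes periodically, and write $E=\frac12V\eps:C:\eps$, with $V$ the volume of the supercell. In that case $S$ is the space of states of self-stress, so the rank of $C$ is at most $\dim S$. An isotropic network with $G>0$ thus needs at least two such states in $2$D and five in $3$D.

The proof has three parts. We first show how to switch off a node while keeping all cells convex. We then use this to switch off any set of edges in a triangulation. Finally, we find a triangulation and a set of edges with the required elasticity.

For a polytope $\Delta$ let $H_\Delta(x)=\max_{q\in\Delta}q\cdot x$. The cones on which $H_\Delta$ is linear form the normal fan of $\Delta$. Call a node {\it polytopal} if the cones spanned by the cells at that node form the normal fan of some $\Delta$. Its springs then point along the outward normals to the facets of $\Delta$.

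\medskip
\noindent{\bf Lemma 1.} {\it A polytopal node can be replaced, inside an arbitrarily small ball, by a finite cluster of nodes so that the tiling remains convex and face-to-face, and so that equilibrium at the nodes of the cluster forces zero tension in every spring attached to them.}
\medskip

To prove this we use the reciprocal diagrams of Maxwell and Rankine~\cite{maxwell,akbarzadeh} in the following standard form~\cite{aurenhammer,deloera}. The domains of linearity of a function $\phi(x)=\max_i(q_i\cdot x+w_i)$ form a convex face-to-face tiling. The {\it reciprocal cell} of a point $x$ is the convex hull of the $q_i$ attaining the maximum there. The nodes are the points with $d$-dimensional reciprocal cells, and these cells tile the convex hull of all the $q_i$. The cones at a node form the normal fan of its reciprocal cell, so each spring corresponds to a facet $F$, with outward unit normal $n_F$ and length or area $|F|$. Since $\sum|F|n_F=0$ for any polytope, the tensions $t_F=|F|$ are in equilibrium.

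Put the given node at the origin. Let $B$ be either a point or a small cube (a square in $2$D) in the interior of $\Delta$. In the second case orient $B$ so that no ray of either normal fan lies in a $(d-1)$-dimensional cone of the other. For small $\eta>0$, replace the tiling near the origin by that of
\begin{equation}
\label{eqn:lift}
\phi(x)=\max\{H_\Delta(x),\,H_B(x)+\eta\}.
\end{equation}
The difference $H_\Delta-H_B$ is at least a positive multiple of $|x|$. Hence only the set $D=\{H_\Delta-H_B\le\eta\}$, of diameter $O(\eta)$, is affected. An old cell $Q$ corresponding to the vertex $q$ of $\Delta$ becomes $Q\cap\{q\cdot x\ge H_B(x)+\eta\}$, which is convex. The new cells inside $D$ are convex too. For convex cells, meeting face-to-face is a local property, and it holds because the tiling agrees locally either with the old one or with that of $\phi$.

If $B$ is a cube, the origin remains a node, with reciprocal cell $B$. All other new nodes lie on $\partial D$. At $x\in\partial D$ the reciprocal cell is the convex hull of the faces of $\Delta$ and $B$ on which $q\cdot x$ is largest. By our choice of orientation, it is $d$-dimensional in only two cases. Either it is a pyramid, spanned by a facet of one polytope and a vertex of the other, or, in $3$D, it is a tetrahedron spanned by an edge of each. Call the spring reciprocal to the base of a pyramid its {\it stem}. The stems are the shortened original springs and, when $B$ is a cube, the $2d$ springs leading to the origin. The remaining new springs connect all the nodes on $\partial D$, because their reciprocal cells tile the connected region between $B$ and $\partial\Delta$.

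\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.40]
\fill[gray!25] (-1,-1) rectangle (1,1);
\draw[thick,blue] (3,3)--(-4,1)--(1,-4)--cycle;
\draw[thick,red] (-1,-1) rectangle (1,1);
\draw (3,3)--(1,1) (3,3)--(-1,1) (3,3)--(1,-1)
      (-4,1)--(-1,1) (-4,1)--(-1,-1) (1,-4)--(-1,-1) (1,-4)--(1,-1);
\node at (0,0) {$B$};
\node at (-2,2.5) {$\Delta$};
\node at (0,-5.6) {(a)};
\end{tikzpicture}\hspace{5mm}
\begin{tikzpicture}[scale=0.27]
\draw (3,0)--(0,3)--(-2,7)--(-2,0)--(-6,-6)--(0,-2)--(7,-2)--cycle;
\draw[thick,blue] (-2,7)--(-2.6,9.1) (7,-2)--(9.1,-2.6) (-6,-6)--(-7.5,-7.5);
\draw[thick,red] (1,0)--(3,0) (-1,0)--(-2,0) (0,0.5)--(0,3) (0,-0.5)--(0,-2);
\draw (1,0)--(0,0.5)--(-1,0)--(0,-0.5)--cycle;
\foreach \x/\y in {3/0,0/3,-2/7,-2/0,-6/-6,0/-2,7/-2,1/0,-1/0,0/0.5,0/-0.5}
  \fill (\x,\y) circle (0.15);
\node at (0,-8.3) {(b)};
\end{tikzpicture}
\caption{(color online) The junction of Lemma 1 for a threefold node in $2$D. a) The reciprocal diagram of the outer gear, with $B=[-1,1]^2$ and $\Delta$ spanned by $(3,3)$, $(-4,1)$, $(1,-4)$. b) The junction, with the original springs in blue. The outer ring requires equal tensions in the four red springs. The rhombus requires the horizontal tensions to be twice the vertical ones. All tensions must therefore vanish, although every angle is below $180^\circ$.}
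\label{fig:junction}
\end{figure}

Call a node {\it simple} if its reciprocal cell is a simplex. In $2$D all nodes on $\partial D$ are simple. In $3$D we apply Eq.~(\ref{eqn:lift}) once more at each pyramid node, with its own pyramid in place of $\Delta$ and an interior point in place of $B$. This cuts the pyramid into a flatter pyramid on the same base and a ring of tetrahedra, one on each side face. The node thus becomes a ring of simple nodes, which receive all its springs except the stem, together with one tip attached only to the ring and the stem. In both dimensions, the simple nodes now form a connected graph.

Any $d$ of the $d+1$ spring directions at a simple node are linearly independent. Equilibrium there forces the tensions to be a common multiple of the areas $|F|$. By connectivity the multiple is the same at all simple nodes, and in $3$D equilibrium at each tip then fixes the tension in its stem. Without using equilibrium at the origin, we conclude that
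\begin{equation}
\label{eqn:gear}
t_F=\lambda|F|
\end{equation}
for all the new springs and all the stems, with a single real $\lambda$. We call this structure a {\it gear}, since it fixes the ratios of the forces passing through it.

Now build a gear with $B$ a cube. By Eq.~(\ref{eqn:gear}), the $2d$ springs at the origin have equal tensions. The normal fan of a cube is also the normal fan of any box with parallel sides. We may therefore replace the origin by a second gear, using a $2\times1$ or $2\times1\times1$ box in place of $\Delta$ and a point in place of $B$. This gear forces the same $2d$ springs to have tension $\lambda'$ along one axis and $2\lambda'$ along the others. The two requirements give $\lambda=\lambda'=0$, which proves Lemma 1. Figure~\ref{fig:junction} shows an example.

\medskip
\noindent{\bf Lemma 2.} {\it Let $\mathcal S$ be a periodic triangulation of quality $\theta$, and let $\Gamma$ be any periodic set of its edges. There is a convex network containing the nodes of $\mathcal S$ and the springs of $\Gamma$ in which, for any displacement of the nodes of $\mathcal S$, all springs outside $\Gamma$ relax to zero extension. Its quality and its number of nodes per simplex are bounded in terms of $d$ and $\theta$.}
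\medskip

To {\it insert} a point $z$ in a triangulation means to divide each simplex containing $z$ into the cones from $z$ over those facets that do not contain $z$. Insert the midpoints of all edges outside $\Gamma$, one periodic class at a time. This is unambiguous because no simplex has two parallel edges. Afterwards, every edge outside $\Gamma$ has a midpoint as one of its ends.

Each midpoint $v$ is polytopal. To see this, note that near $v$ the triangulation $\mathcal S$ is the product of a line with a fan of dimension one or two. Such a fan is a normal fan: in dimension two, take the polygon circumscribed about a circle with sides normal to the rays. So near $v$ there is a convex function $g$ that is affine on each simplex and strictly bent across each facet through $v$.

This property survives every insertion, by the usual argument for regular subdivisions~\cite{deloera}. Consider the piecewise affine function equal to $1$ at the inserted point $z$ and $0$ at all other nodes. On an old simplex containing $z$, with barycentric coordinates $\mu_i$, it equals $\min_i\mu_i(x)/\mu_i(z)$, the minimum being over $\mu_i(z)>0$. Subtracting a small positive multiple of it from $g$ creates a strict convex bend on each new facet inside that simplex and preserves the old bends. After all insertions we have $g(v+x)-g(v)=H_\Delta(x)$ for small $x$, where $\Delta$ is the convex hull of the gradients of $g$. Its normal fan is the fan at $v$.

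Apply Lemma 1 at every midpoint, in disjoint balls. Every spring outside $\Gamma$ is now attached to a cluster, so equilibrium at the cluster nodes forces its tension to vanish. Equivalently, the linear map from displacements of the cluster nodes to extensions of these springs is onto. They can therefore all be relaxed to zero extension.

It remains to prove the uniform bounds. Set $\ell=1$. Each simplex obtained after the insertions is spanned by vertices and edge midpoints of one simplex of $\mathcal S$, so its altitudes exceed some $\theta_1(d,\theta)>0$. We keep each junction within a distance $\theta_1/3$ of its midpoint. The simplices of $\mathcal S$ around an edge, together with the order of the insertions in them, have finitely many combinatorial types. For each type their coordinates range, up to translation, over a compact set.

Fix one such configuration and its junction. For nearby configurations, keep the values of $g$ at $v$ and its neighbors. The bends remain strict, so $\Delta$ varies continuously without changing combinatorial type. Keep also the cube, the box, the interior points and the values of $\eta$. All conditions imposed on these were open, so the junction varies continuously without changing type. Finitely many closed neighborhoods of this kind cover all configurations, which bounds the number of nodes. Moreover, every final cell belongs to one of finitely many compact continuous families of polytopes of fixed type. On each family, the distance from a vertex to the plane of a facet not containing it has a positive minimum. This proves Lemma 2.

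We can now design the elastic response without regard to convexity. The displacements of the $d+1$ corners of a simplex $T$ define a unique affine map, whose strain we denote by $\eps_T$.

\medskip
\noindent{\bf Lemma 3.} {\it There is $c=c(d,\theta)>0$ such that the following holds for every simplex $T$ of quality $\theta$ and every $C$ with eigenvalues in $[0,ck\ell^{2-d}]$. There is a triangulation of $T$ with no new boundary nodes, and a set $\Gamma_T$ of its interior edges, whose energy after relaxing the interior nodes is}
\begin{equation}
\label{eqn:element}
E_T=\tfrac12|T|\,\eps_T:C:\eps_T .
\end{equation}
{\it The size and quality of this triangulation are bounded in terms of $d$ and $\theta$.}
\medskip

Replacing elements of a continuum by frameworks goes back to Hrennikoff~\cite{hrennikoff}, and we build $C$ from terms of rank one as in Refs.~\cite{miltoncherkaev,camar,guevara}. The additional task here is to tune each term, all the way to zero, using identical springs in a geometry that does not degenerate. We first work with straight {\it bars}, which will later become chains of springs. We describe their tensions by force densities $\omega_{pq}=t_{pq}/|p-q|$~\cite{schek}.

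Take a reference simplex with corners $a_0,\dots,a_d$, and place $m$ small disjoint simplices, called frames, in its interior. The edges of each frame are bars. In a frame with vertices $b_0,\dots,b_d$, put a hub $o$ at the centroid and join it to $b_0$ by a bar. For $i=1,\dots,d$, join $o$ to $b_i$ by a straight {\it string} of $d+2$ equal bars, with intermediate nodes $y_{i0},\dots,y_{id}$. Finally join each $y_{ij}$ to the corner $a_j$ by a bar, called a link. A frame with its hub, strings and links will be called a {\it lever}.

Move the corners slightly, one after another, so that each avoids finitely many lines in $2$D or planes in $3$D. In this way we arrange three properties. First, for each lever and each $j$, the $d$ vectors $a_j-y_{ij}$ are independent. Second, no link is parallel to its string, and no bar passes through a node other than its ends. Third, bars do not cross in $3$D, and cross only transversally and two at a time in $2$D. This reference geometry is now fixed once and for all.

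Consider one lever. Give the string bars force density $1$, the bar $ob_0$ force density $1/(d+2)$, and the links small force densities $\omega_{ij}$. Hold the $a_j$ and $b_i$ fixed, and choose the positions of $o$ and the $y_{ij}$ so that
\begin{equation}
\label{eqn:density}
\sum_{q}\omega_{pq}(p-q)=0
\end{equation}
at each of these nodes $p$. This step selects the rest geometry and does not introduce any prestress. When all $\omega_{ij}=0$, Eq.~(\ref{eqn:density}) is solved by the reference positions, and its matrix is the positive definite Laplacian of a tree with fixed leaves. The positions therefore depend smoothly on the $\omega_{ij}$ near zero. The external forces needed at the corners are
\begin{equation}
\label{eqn:load}
f_j=\sum_{i=1}^d\omega_{ij}\,(a_j-y_{ij}).
\end{equation}
By the first property above, the map $(\omega_{ij})\mapsto(f_j)$ has an invertible derivative at zero. Let $\hat\mu_j$ be the barycentric coordinates of the reference simplex. The inverse function theorem gives $\rho>0$ such that, for every symmetric matrix $\sigma$ of norm $|\sigma|\le\rho$, we can achieve
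\begin{equation}
\label{eqn:sigma}
f_j=\sigma\nabla\hat\mu_j ,
\end{equation}
with positions and force densities continuous in $\sigma$.

These forces have no resultant or torque, because $\sum f_j=0$ and $\sum f_j\otimes a_j=\sigma$ is symmetric. The hub and string nodes are in equilibrium, so the forces delivered to the vertices $b_i$ also have no resultant or torque. The frame is a simplex and balances them with unique tensions. We have thus found tensions in equilibrium at every node of the lever except the corners.

For small $\rho$ these tensions are unique up to a factor. Suppose that the tension in $ob_0$ vanishes. The other $d$ bars at the hub are independent, so their tensions vanish too. At each successive string node the link and the next string bar are independent, so zero tension propagates along every string and into every link. The frame has no self-stress of its own, which proves uniqueness.

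Next we triangulate the reference simplex, with all levers at $\sigma=0$. Insert all the lever nodes and crossings. Then follow each bar from one end. From the current node it runs through a simplex to a point of the opposite facet. Insert that point if it is not already a node, which creates an edge along the bar. All newly created faces contain the inserted point, so no new crossings appear further along the bar and the process ends. Edges already made along other bars are preserved. Each bar $pq$ is now a chain of some fixed number $n_{pq}$ of edges, and these edges will be our springs. No point has been inserted on the boundary.

Give the levers independent parameters $\sigma_1,\dots,\sigma_m$. Let each crossing move with its two bars, and let the other inserted points keep their fractional positions between consecutive lever nodes or crossings. After decreasing $\rho$, the moved nodes still define a triangulation, with altitudes bounded below. Map it onto $T$ by an affine map with linear part $A$. If $\mu_j$ are the barycentric coordinates of $T$, then $A^{-1}=\sum a_j\otimes\nabla\mu_j$, so
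\begin{equation}
\label{eqn:inverse}
\|A^{-1}\|\le\frac{\kappa}{\theta\ell},\qquad \kappa=\sum_j|a_j| .
\end{equation}
This gives the required bound on the quality.

Equilibrium forces the tension to be constant along each chain. This remains true at a crossing, where the two directions are independent. An affine map preserves equilibrium force densities and changes $f_j$ into $Af_j$. Hence the space $S$ for the interior nodes of $T$ has a basis $t^1,\dots,t^m$, one vector for each lever. These vectors are orthogonal, since the levers share no springs. The norm $W_\alpha$ of $t^\alpha$ is given by
\begin{equation}
W_\alpha(\sigma_\alpha)^2=\sum_{\text{bars of lever }\alpha} n_{pq}\,\omega_{pq}^2\,|A(p-q)|^2 .
\end{equation}
It is positive and continuous in $\sigma_\alpha$, and it does not depend on the other parameters. It is at most $W_0\ell$, where $W_0$ depends only on $d$. Virtual work and $\nabla\hat\mu_j=A^{\mathsf T}\nabla\mu_j$ give
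\begin{equation}
t^\alpha\cdot e=\sum_ju_j\cdot Af_j=(A\sigma_\alpha A^{\mathsf T}):\eps_T .
\end{equation}
Therefore Eq.~(\ref{eqn:project}) becomes
\begin{equation}
\label{eqn:levers}
E_T=\frac k2\sum_{\alpha=1}^m
\left[\frac{(A\sigma_\alpha A^{\mathsf T}):\eps_T}{W_\alpha(\sigma_\alpha)}\right]^2 .
\end{equation}

Write the spectral decomposition of $C$ as $\sum s_\alpha\otimes s_\alpha$, so that its eigenvalues are $|s_\alpha|^2$. Equations~(\ref{eqn:levers}) and (\ref{eqn:element}) agree if
\begin{equation}
\label{eqn:tune}
\frac{\sigma_\alpha}{W_\alpha(\sigma_\alpha)}=\tau_\alpha,\qquad
\tau_\alpha=\sqrt{\frac{|T|}{k}}\;A^{-1}s_\alpha A^{-\mathsf T}.
\end{equation}
If $\tau_\alpha=0$, take $\sigma_\alpha=0$. Otherwise take $\sigma_\alpha=r\tau_\alpha/|\tau_\alpha|$. As $r$ goes from $0$ to $\rho$, the norm of the left side goes continuously from $0$ to at least $\rho/(W_0\ell)$. On the other hand, Eq.~(\ref{eqn:inverse}) and $|T|\le\ell^d$ give $|\tau_\alpha|\le\kappa^2\sqrt c/(\theta^2\ell)$. A solution thus exists for
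\begin{equation}
c=\left(\frac{\rho\,\theta^2}{\kappa^2W_0}\right)^2 ,
\end{equation}
and Lemma 3 is proved.

To prove the theorem, apply Lemma 3 in every simplex of $\mathcal T$. Since no boundary is subdivided, the pieces form a periodic triangulation $\mathcal S$ whose quality depends only on $d$ and $\theta$. Apply Lemma 2 with $\Gamma=\bigcup\Gamma_T$. The result is a convex network with the stated bounds. After all nodes other than those of $\mathcal T$ have relaxed, its energy is $\sum E_T$. For a macroscopic strain $\eps$, periodicity gives $\sum|T|\eps_T=V\eps$, and hence
\begin{equation}
\label{eqn:patch}
\sum_TE_T=\frac V2\,\eps:C:\eps
+\sum_T\frac{|T|}2(\eps_T-\eps):C:(\eps_T-\eps).
\end{equation}
The last sum is non-negative, and it vanishes when the nodes of $\mathcal T$ move affinely. The elasticity tensor is therefore exactly $C$, however disordered the mesh. This step is the patch test of finite element theory~\cite{strang}.

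Finally we remove the floppy modes. Choose a periodic triangulation of all the polygons by diagonals. With all these diagonals present, each cell would be infinitesimally rigid. In $2$D this is elementary. In $3$D it is Alexandrov's theorem, which states that the edge framework of a convex polyhedron is infinitesimally rigid once every face is triangulated by diagonals~\cite{whiteley}. Cells sharing a facet must then have the same rigid motion, so the only periodic floppy modes would be translations.

Now go through the diagonals in the supercell, adding each only if its constraint is linearly independent of those already present. The final rank is the same as with all the diagonals, so only translations remain. No state of self-stress has been created, so by Eq.~(\ref{eqn:project}) the tensor $C$ is unchanged. This completes the proof of the theorem. In $2$D the braced network is again a convex network, and the compactness argument of Lemma 2 bounds its quality as well. In $3$D the polyhedra are unchanged and remain empty, and their faces are divided into convex polygons.

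The braced networks are over-constrained, like those of Ref.~\cite{hagh}. If $\mathcal T$ has $N_0$ nodes and $N_T\ge N_0$ simplices, the $mN_T$ lever amplitudes obey at most $dN_0-d$ independent equilibrium conditions. There are thus $s>d$ states of self-stress. With $N$ nodes in all, the number of springs is $dN-d+s$, so the mean coordination exceeds $2d$.

The construction shows why convexity fails to prevent $K=0$. A tiling with a global convex reciprocal diagram, such as a Voronoi tiling, has a self-stress with all tensions positive. This stress does work under dilation, so $K>0$ by Eq.~(\ref{eqn:project}). Convexity alone provides positive equilibrium tensions at each node separately, and these need not be compatible. The two gears in Figure~\ref{fig:junction} are an explicit case of such incompatibility.

Hagh and Thorpe pointed out that any network can be made convex by adding very weak springs, and excluded that device. Our springs are identical, and those outside $\Gamma$ could even be made perfectly rigid without changing $C$. They do, however, carry no load under a macroscopic strain, and $\Gamma$ by itself is not convex. We have not shown that the same range is available when every spring must carry a comparable load, nor have we analyzed the pruning algorithm of Ref.~\cite{hagh}. The constants have not been evaluated. We expect $M$ to be large and $c$ and $\theta'$ to be small, so the construction is not intended as an economical design.

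In summary, up to an overall scale, convex networks of identical springs realize every linear elastic response allowed by stability, in both $2$D and $3$D. The tensor can be prescribed exactly on any well-shaped disordered mesh, with cell shapes controlled uniformly in the tensor and the sample size. This includes isotropic networks of convex polyhedra with $K=0$ and $G>0$, and so establishes the existence of the three-dimensional convex auxetics anticipated in Ref.~\cite{hagh}.

\end{document}
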